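\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\kk}{\mathtt k}\newcommand{\ee}{\mathtt e}
\newcommand{\Z}{\mathbb Z}\newcommand{\cH}{\mathcal H}
\newcommand{\bp}{\mathbf p}\newcommand{\tl}{\widetilde\lambda}
\newcommand{\hL}{\widehat\Lambda}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ind}{Ind}

\title{A short proof of the \v Sapovalov determinant and Jantzen sum formulas
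for the modules $M^X(\lambda)$ in type A.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To an orthogonal set $X$ of isotropic roots and a weight $\lambda$ with $(\lambda+\rho,X)=0$, Musson attached a highest weight module $M^X(\lambda)$. For $\fgl(m,n)$ he stated a determinant formula and a Jantzen sum formula for this module. We give a short proof of both, in corrected form, for all $X$ and $\lambda$. The proof consists of one reduction theorem over Artinian local rings and the norms of a few vectors for $\fgl(2,1)$ and $\fgl(2,2)$. It uses no \v Sapovalov elements. Three examples in $\fgl(2,2)$ show that the corrections are necessary.
\end{abstract}

\noindent\ref{intro}. Introduction.\\
\ref{red}. Reduction to the integral roots.\\
\ref{chars}. Characters of generic simple modules.\\
\ref{main}. Proof of Theorems \ref{det} and \ref{sum}.\\
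Appendix \ref{low}: Low Dimensional Computations.

\section{Introduction.}\label{intro}

The ground field $\kk$ is algebraically closed of characteristic zero. \v Sapovalov \cite{Sh} factored the determinant of the contravariant form on a Verma module, and Jantzen \cite{J} turned the factorization into a sum formula. There are versions for Kac--Moody algebras \cite{KK}, for Lie superalgebras (see \cite{G} and \cite[Chapter 10]{M}), and for parabolic Verma modules over Lie superalgebras \cite{OY}.

In \cite{M1} Musson used \v Sapovalov elements to construct factor modules $M^X(\lambda)$ of Verma modules which need not be parabolically induced. His main results are a determinant formula (Theorem 11.1) and a sum formula (Subsection 11.8) for these modules over $\fgl(m,n)$. His argument is the only one we know of. It uses degree bounds, commutation rules and determinantal expansions for \v Sapovalov elements, a comparison of two bilinear forms in arbitrary rank, twisting functors \cite{M2}, the block equivalence of Cheng, Mazorchuk and Wang \cite{CMW}, and submodule lattices for $\fgl(2,1)$ and $\fgl(2,2)$.

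We keep Musson's plan of reducing to these two algebras, but carry out the reduction over Artinian local rings. It then preserves the order of vanishing of the determinant. So the exponents can be read off in low rank, and do not have to be recovered from leading terms and submodule lattices. The three moves in the reduction are those of \cite{CMW}: parabolic induction, odd reflections and non-integral even reflections. The last move is the Enright functor, written with Mathieu's twisted localization \cite{Ma}. Over a field it is used in this way in \cite{KT}, \cite{GK} and \cite{GS}.

The two formulas are not true exactly as printed in \cite{M1}. Part D below lists the differences.

\subsection{Preliminaries.}

Let $\fg=\fgl(m,n)$, with matrix units $e_{ij}$ for $i,j\in I=\{1,\dots,m+n\}$. Put $\bar\imath=0$ for $i\le m$ and $\bar\imath=1$ otherwise. Let $\epsilon_i\in\fh^*$ be dual to $e_{ii}$, with $(\epsilon_i,\epsilon_j)=(-1)^{\bar\imath}\delta_{ij}$. We take $\Delta^+=\{\epsilon_i-\epsilon_j\mid i<j\}$; for the anti-distinguished system, exchange $m$ and $n$. Let $\rho$ be half the sum of the even positive roots minus half the sum of the odd ones, and set
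\[c_i(\lambda)=(\lambda+\rho,\epsilon_i),\qquad h_\sigma(\lambda)=(\lambda,\sigma).\]
For $Y\subseteq\Delta^+$ define
\[p_Y=\sum_\eta\bp_Y(\eta)\ee^{-\eta}=\prod_{\sigma\in\Delta_1^+\setminus Y}(1+\ee^{-\sigma})\Big/\prod_{\sigma\in\Delta_0^+\setminus Y}(1-\ee^{-\sigma}).\]

Let $C$ be a commutative $\kk$-algebra and $\mu\in\fh^*\otimes C$. The Verma module $M(\mu)_C$, with generator $v$, has a unique symmetric form such that $\langle v,v\rangle=1$ and $e_{ij}$ is adjoint to $e_{ji}$. Let $S_\eta(\mu)$ be its Gram matrix on the PBW basis of the weight space $\mu-\eta$. The radical is the largest submodule meeting $Cv$ in zero, and we denote the quotient by $L(\mu)_C$. If $C$ is a domain, then $L(\mu)_C$ is the submodule $U(\fg)_Cv$ of the simple module over the fraction field.

Fix a set $X$ of pairwise orthogonal positive odd roots, and let $\cH_X=\{\lambda\mid(\lambda+\rho,X)=0\}$. The sets $\{i,j\}$ with $\epsilon_i-\epsilon_j\in X$ are disjoint. Together with the remaining singletons they partition $I$ into \emph{cells}. On $\cH_X$ the function $c_i$ depends only on the cell $P$ containing $i$, and we write it as $c_P$. The coordinate ring $R$ of $\cH_X$ is the polynomial ring in the $c_P$.

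For a pair $\omega=\{P,Q\}$ of distinct cells, let $\fk_\omega$ be the span of the $e_{ij}$ with $i,j\in P\cup Q$, and set $W(\omega)=X\cup\Delta^+(\fk_\omega)$. There are six types of pairs. In the table $\alpha,\alpha'$ are even and $\beta$ is odd. We add a subscript $\omega$ to these roots when needed.
\[\begin{array}{|c|c|c|c|}\hline
\text{type}&\fk_\omega&\text{simple roots of }\fk_\omega&X\cap\Delta^+(\fk_\omega)\\\hline
1&\fgl(2)&\alpha&\emptyset\\
2&\fgl(1,1)&\beta&\emptyset\\
3&\fgl(2,1)\text{ or }\fgl(1,2)&\alpha,\beta&\beta\\
4&\fgl(2,1)\text{ or }\fgl(1,2)&\alpha,\beta&\alpha+\beta\\
5&\fgl(2,2)&\alpha,\beta,\alpha'&\beta,\ \alpha+\beta+\alpha'\\
6&\fgl(2,2)&\alpha,\beta,\alpha'&\alpha+\beta,\ \beta+\alpha'\\\hline
\end{array}\]
Let $\mathcal B$ be the set of pairs of type 2, 4 or 6, and $\mathcal E$ the set of pairs of type 5. We abbreviate
\[\kappa=\alpha+2\beta+\alpha',\quad x=\ee^{-\alpha},\quad y=\ee^{-\beta},\quad z=\ee^{-\alpha'},\quad d=\prod_{\sigma\in\Delta_0^+(\fk_\omega)}(1-\ee^{-\sigma}).\]

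\subsection{Main Themes.}

\noindent\textbf{A. The modules.} Call a weight $\mu$ over an extension field of $\kk$ \emph{$X$-generic} if $(\mu+\rho,\alpha)\notin\Z$ for all even roots $\alpha$, and $X$ is exactly the set of positive odd roots orthogonal to $\mu+\rho$.

\begin{theorem}\label{gen}
If $\mu$ is $X$-generic, then $\ch L(\mu)=\ee^\mu p_X$. If, for each $\gamma\in X$, $w_\gamma\in M(\mu)$ is a non-zero highest weight vector of weight $\mu-\gamma$, then the $w_\gamma$ generate the maximal submodule.
\end{theorem}

Let $A=\kk[T]_{(T)}$ and $B=\kk(T)$. Given $\lambda\in\cH_X$, choose any $\xi\in\fh^*$ such that $\tl=\lambda+T\xi$ is $X$-generic. Set
\[\Lambda=L(\tl)_A,\qquad M^X(\lambda)=\Lambda/T\Lambda.\]
Then $M^X(\lambda)$ is a factor module of $M(\lambda)$ with character $\ee^\lambda p_X$. By the second statement of Theorem \ref{gen} it is Musson's module, which is defined in the same way from $M(\tl)_B/\sum_\gamma U(\fg)_Bw_\gamma$. (The condition on $\xi$ in \cite{M1} also allows $(\tl+\rho,\beta)=0$ for a positive odd root $\beta\notin X$. The form is then degenerate and the Jantzen sum is infinite.)

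\medskip
\noindent\textbf{B. The determinant.} By Theorem \ref{gen}, the matrix $S_\eta$ has rank $\bp_X(\eta)$ over $R$. Define $\det F^X_\eta\in R$ to be the greatest common divisor of its minors of that size. After localizing $R$ at any height one prime, this is, up to a unit, the determinant of the form on the quotient by the radical. Let $\det G^X_\eta\in R$ be the principal minor indexed by the PBW monomials that involve no root in $X$.

\begin{theorem}\label{det}
The following hold up to non-zero scalars.
\begin{itemize}
\item[{\rm(a)}] $\det F^X_\eta=D^X_\eta$, where
\begin{align*}
D^X_\eta(\lambda)={}&\prod_{\alpha\in\Delta_0^+}\prod_{r\ge1}\big((\lambda+\rho,\alpha^\vee)-r\big)^{\bp_{s_\alpha X}(\eta-r\alpha)}\\
&\times\prod_{\omega\in\mathcal B}(\lambda+\rho,\beta_\omega)^{\bp_{W(\omega)}(\eta-\beta_\omega)}
\prod_{\omega\in\mathcal E}\big((\lambda+\rho,\alpha_\omega^\vee)-1\big)^{2\bp_{W(\omega)}(\eta-\kappa_\omega)}.
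\end{align*}
\item[{\rm(b)}] $\det G^X_\eta$ has the same leading term as $D^X_\eta\prod_\omega h_{\alpha_\omega}^{2k_\omega(\eta)}$. Here $\omega$ runs over the pairs of types $4,5,6$, and $\sum_\eta k_\omega(\eta)\ee^{-\eta}$ is $p_{W(\omega)}$ times, respectively,
\[\frac{xy}{d},\qquad\frac{xyz(1+y)}{d}-xy^2z,\qquad\frac{y(1+xyz)}{d}-y.\]
\end{itemize}
\end{theorem}

\noindent\textbf{C. The sum formula.} By a \emph{lattice} we mean a $U(\fg)_A$-submodule $\Lambda'$ of $L(\tl)_B$ which contains $v$ and on which the form is $A$-valued. Its weight spaces are free of finite rank. The module $M'=\Lambda'/T\Lambda'$ has character $\ee^\lambda p_X$. The $i$th term $M'_i$ of its Jantzen filtration is the image of $\{u\in\Lambda'\mid\langle u,\Lambda'\rangle\subseteq T^iA\}$. The smallest lattice is $\Lambda$. Put
\begin{equation}\label{Sigma}
\Sigma^X(\lambda)=\sum_\alpha\ch M^{s_\alpha X}(s_\alpha\cdot\lambda)+\sum_\omega\ch M^{W(\omega)}(\lambda-\beta_\omega)+2\sum_\omega\ch M^{W(\omega)}(\lambda-\kappa_\omega).
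\end{equation}
The three sums run over the $\alpha\in\Delta_0^+$ with $(\lambda+\rho,\alpha^\vee)\in\Z_{>0}$, the $\omega\in\mathcal B$ with $(\lambda+\rho,\beta_\omega)=0$, and the $\omega\in\mathcal E$ with $(\lambda+\rho,\alpha_\omega^\vee)=1$. Here $M^W(\nu)$ is a highest weight module with character $\ee^\nu p_W$, constructed in Corollary \ref{MW}.

\begin{theorem}\label{sum}
Let $\lambda\in\cH_X$ be arbitrary.
\begin{itemize}
\item[{\rm(a)}] There is a lattice $\hL$ such that $\widehat M=\hL/T\hL$ satisfies $\sum_{i>0}\ch\widehat M_i=\Sigma^X(\lambda)$.
\item[{\rm(b)}] Let $\ch(\hL/\Lambda)=\sum_\eta\operatorname{length}_A(\hL/\Lambda)^{\tl-\eta}\,\ee^{\lambda-\eta}$. Then
\[\sum_{i>0}\ch M^X_i(\lambda)=\Sigma^X(\lambda)+2\ch(\hL/\Lambda).\]
\item[{\rm(c)}] We have $\hL=\Lambda$ if and only if, for each $\eta$, some minor of $S_\eta$ of size $\bp_X(\eta)$, divided by $D^X_\eta$, is non-zero at $\lambda$. This holds on a non-empty Zariski open subset of $\cH_X$. It also holds whenever no three of the numbers $c_P(\lambda)$ are congruent modulo $\Z$.
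\end{itemize}
\end{theorem}

\noindent\textbf{D. Comparison with the original statements.} The first product in $D^X_\eta$ is Musson's $D_1$. The pairs of types 2, 4 and 5 give his $D_2$, $D_3$ and $D_4$; note that $yp_{W(\omega)}=p_X-p_{s_\alpha X}$ in type 4. In Theorem \ref{det}(b), types 4 and 5 give his $D_0$. There are three differences.
\begin{itemize}
\item The pairs of type 6 are missing from the formulas in \cite{M1} (Example \ref{ex1}).
\item The coefficient 2 in \eqref{Sigma} is present in his $D_4$, but not in his sum formula (Example \ref{ex2}).
\item The sum formula is asserted there for the lattice $\Lambda$ and all $\lambda$. This fails even when $|X|=1$ (Example \ref{ex3}), so the last term in Theorem \ref{sum}(b) cannot be dropped.
\end{itemize}
All the added terms have non-negative coefficients. Hence the printed sum formula is true precisely when \eqref{Sigma} has no term of type 5 or 6 and the condition in Theorem \ref{sum}(c) holds.

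\medskip
\noindent\textbf{Organization of the paper.} Section \ref{red} contains the reduction theorem. We deduce Theorem \ref{gen} in Section \ref{chars}, and the two main theorems in Section \ref{main}. The Appendix treats the case of two cells, using only the first three sections, and gives the examples.

\section{Reduction to the integral roots.}\label{red}

Let $(C,\fm)$ be a commutative local $\kk$-algebra and $\mu\in\fh^*\otimes C$. Say that $i,j\in I$ are in the same \emph{class} if $c_i(\mu)-c_j(\mu)\in\Z+\fm$. Let $\fk$ be the span of the $e_{ij}$ with $i,j$ in the same class. Let $\Phi$ be its set of roots, $\Phi^+=\Phi\cap\Delta^+$, and $\mu_\fk=\mu+\rho-\rho_\fk$.

A \emph{highest weight module of weight $\mu$} is a quotient $N$ of $M(\mu)_C$ in which $Cv\cong C$. If $C$ is Artinian, set $\chi(N)=\sum_\eta\operatorname{length}_C(N^{\mu-\eta})\,\ee^{-\eta}$.

\begin{theorem}\label{loc}
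Let $C$ be Artinian. The series $\chi(N)$, for $N$ a highest weight $\fg$-module of weight $\mu$, are exactly the series $p_{\Phi^+}\chi(N_0)$, for $N_0$ a highest weight $\fk$-module of weight $\mu_\fk$. In particular
\[\chi(L(\mu)_C)=p_{\Phi^+}\,\chi(L_\fk(\mu_\fk)_C).\]
\end{theorem}

\begin{proof}
The last statement follows by taking the coefficientwise smallest member of each set. We prove the first for the positive system given by any total order on $I$. When the order changes we keep $\mu+\rho$ fixed. Exchanging two adjacent indices from different classes does not alter $\fk$, $\Phi^+$ or $\mu_\fk$. A sequence of such exchanges makes every class an interval. So it suffices to treat that case, and to show that one exchange does not affect the truth of the statement.

\medskip
\noindent\emph{Step 1. The classes are intervals.} Here $\fp=\fk+\fn^+$ is parabolic. Also $\mu-\mu_\fk$ is orthogonal to $\Phi$, hence is a character of $\fk$, so we may replace $\mu_\fk$ by $\mu$. By the PBW theorem, $\chi(\Ind_\fp^\fg N_0)=p_{\Phi^+}\chi(N_0)$.

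Conversely, given $N$, put $N_0=U(\fk)_Cv$. The kernel of the surjection $\Ind_\fp^\fg N_0\to N$ has no weight in $\mu+\Z\Phi$. If it is non-zero, it contains a highest weight vector of weight $\mu-\nu$ with $\nu\in\Z\Delta\setminus\Z\Phi$.

For each $r\ge1$, some central element of $U(\fg)$ acts on every highest weight vector of weight $\zeta$ by $\sum_i(-1)^{\bar\imath}c_i(\zeta)^r$. This is part of the description of the Harish-Chandra homomorphism, \cite[Section 2.2]{CW}, \cite[Chapter 13]{M}. So in the field $C/\fm$,
\[\sum_i(-1)^{\bar\imath}\varphi\big(c_i(\mu)\big)=\sum_i(-1)^{\bar\imath}\varphi\big(c_i(\mu)-(\nu,\epsilon_i)\big)\]
for all polynomials $\varphi$, and by interpolation for all functions $\varphi$. Take $\varphi(c)=c$ on one coset of $\Z$ and $\varphi=0$ elsewhere. We find that the coordinates of $\nu$ have sum zero on each class. Thus $\nu\in\Z\Phi$, a contradiction.

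\medskip
\noindent\emph{Step 2. Exchanging indices of different parities.} Let $\beta$ be the odd simple root being reversed. Then $(\mu,\beta)=(\mu+\rho,\beta)$ is a unit, so $e_\beta e_{-\beta}v$ is a unit multiple of $v$. Hence $N$ is also a highest weight module for the new order, generated by $e_{-\beta}v$. Its new highest weight is $\mu-\beta$, and $\rho$ becomes $\rho+\beta$. Both $\chi(N)$ and $p_{\Phi^+}$ are multiplied by $\ee^\beta$. The two orders play symmetric roles, so the statements for them are equivalent.

\medskip
\noindent\emph{Step 3. Exchanging indices of equal parity.} Let $\alpha=\epsilon_i-\epsilon_j$ be the simple root being reversed. Put $s=s_\alpha$, $e=e_{ij}$, $f=e_{ji}$, $h=[e,f]$ and $\tau=\mu(h)+1$. On all modules below, $h$ has eigenvalues in $\pm\tau+\Z$, and all elements of this set are units. So if $w$ is a weight vector with $ew=0$, then $e^rf^rw$ is a unit multiple of $w$. Writing $N^e$ for the kernel of $e$, we obtain:
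\begin{itemize}
\item[(i)] if $f$ is locally nilpotent on $N$, then $N^e=0$;
\item[(ii)] if $e$ is locally nilpotent on $N$, then $N=\bigoplus_{r\ge0}f^rN^e$ and $f$ is injective.
\end{itemize}
For (ii), note that if $e^{r+1}w=0$, then $e^r$ kills $w-cf^re^rw$ for a suitable $c\in C$.

Let $U_f$ be the Ore localization of $U(\fg)_C$ at the powers of $f$. For $a\in C$ the formula
\[\Theta_a(u)=\sum_{r\ge0}\binom ar(\ad f)^r(u)f^{-r}\]
defines an automorphism of $U_f$, as in \cite[Lemma 4.3]{Ma}. Indeed it is conjugation by $f^a$ for $a\in\Z$, and the identities to be checked are polynomial in $a$.

Let $N$ be a highest weight module of weight $\mu$. By (ii), $N$ embeds in its localization $N_f$. Let $f^\tau N_f$ be a copy of $N_f$ with the action $u(f^\tau w)=f^\tau\Theta_{-\tau}(u)w$, and write $f^{\tau+r}w=f^\tau(f^rw)$. For $a\in\tau+\Z$, the operator $f^a$ lowers weights by $a\alpha$, commutes with the simple root vectors other than $e$, and satisfies
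\[ef^aw=f^aew+af^{a-1}(h-a+1)w.\]
These identities too follow from the integer case. Taking $a=\nu(h)+1$ gives an isomorphism from the $\nu$ weight space of $(N_f)^e$ onto the $s\cdot\nu$ weight space of $(f^\tau N_f)^e$.

In particular $f^\tau v$ generates a highest weight $\fg$-module $N'$ of weight $s\cdot\mu$. It generates $f^\tau N_f$ over $U_f$, so $f$ is locally nilpotent on $f^\tau N_f/N'$, as it is on $N_f/N$. By (i), $(f^\tau N_f)^e=(N')^e$ and $(N_f)^e=N^e$.

Now twist $N'$ by the automorphism of $\fg$ that transposes $i$ and $j$. The result $N''$ is a highest weight module for the new order, of weight $s(s\cdot\mu)=\mu+\alpha$, while $\rho$ becomes $\rho-\alpha$. By (ii) and the isomorphism above,
\[(1-\ee^{\alpha})\chi(N'')=(1-\ee^{-\alpha})\chi(N).\]
The new and old series $p_{\Phi^+}$ satisfy the same relation. Again the two orders play symmetric roles, so the statements for them are equivalent.
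\end{proof}

Next let $V\supset\kk$ be a discrete valuation ring, with valuation $\val$ and uniformizer $\varpi$, and let $\mu\in\fh^*\otimes V$. Write $F_\eta(\mu)$ for the form on the free module $L(\mu)_V^{\mu-\eta}$, and set
\[J(\mu)=\sum_\eta\val(\det F_\eta(\mu))\,\ee^{-\eta}.\]
If $\varpi^{d_1},\dots,\varpi^{d_r}$ are the non-zero elementary divisors of $S_\eta(\mu)$, then
\begin{equation}\label{minor}
\val\det F_\eta(\mu)=\sum_jd_j=\text{the least valuation of an $r\times r$ minor of }S_\eta(\mu).
\end{equation}

\begin{corollary}\label{Jloc}
$J(\mu)=p_{\Phi^+}J_\fk(\mu_\fk)$.
\end{corollary}

\begin{proof}
Take $C=V/\varpi^lV$. The classes do not depend on $l$. For large $l$, the length of $L(\mu)_C^{\mu-\eta}$ is $lr-\sum_jd_j$, and similarly for $\fk$. In Theorem \ref{loc}, the coefficient of $\ee^{-\eta}$ on either side is therefore an affine function of $l$ for large $l$. Compare constant terms.
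\end{proof}

\section{Characters of generic simple modules.}\label{chars}

For a set $Z$ of positive odd roots, write $\|Z\|$ for its sum and $e_{-Z}$ for the product of the corresponding negative root vectors.

\begin{proof}[Proof of Theorem \ref{gen}]
Apply Theorem \ref{loc} over the given field. As $\Phi$ has no even root, $\fk$ is a direct sum of copies of $\fgl(1,1)$ and $\fgl(1)$. Its Verma module has a basis $e_{-Z}v$, $Z\subseteq\Phi^+$, with distinct weights. For $\gamma\in X$, $e_\gamma$ acts as zero. For $\beta\in\Phi^+\setminus X$ and $\beta\notin Z$, the vectors $e_{-Z}v$ and $e_{-\beta}e_{-Z}v$ generate the same submodule. Hence the characters of the non-zero quotients of $M(\mu)$ are the series
\[\sum_{Z\in\mathcal Z}\ee^{\mu-\|Z\|}p_X,\]
where $\mathcal Z$ is a non-empty family of subsets of $X$, closed under taking subsets. The smallest of these is $\ch L(\mu)=\ee^\mu p_X$.

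Each $\mu-\|Z\|$ with $Z\subseteq X$ is again $X$-generic. So the composition factors of such a quotient are the $L(\mu-\|Z\|)$ with $Z\in\mathcal Z$, each occurring once. Factoring out $w_\gamma$ removes the only copy of $L(\mu-\gamma)$. After factoring out all the $w_\gamma$, the family $\mathcal Z$ contains no singleton, so it equals $\{\emptyset\}$.
\end{proof}

The modules in the next result were obtained with twisting functors in \cite{M2}.

\begin{corollary}\label{MW}
Given a partition of $I$, let $\fl$ be the span of the $e_{ij}$ with $i,j$ in the same part, and let $W=\Delta^+(\fl)$. If $(\nu+\rho-\rho_\fl,W)=0$, then $M(\nu)$ has a factor module $M^W(\nu)$ with character $\ee^\nu p_W$.
\end{corollary}

\begin{proof}
Choose $\zeta\in\fh^*$ orthogonal to $W$ and to no other positive root, and put $\mu=\nu+T\zeta$. Over $B$ we have $\fk=\fl$, and $L_\fk(\mu_\fk)$ is one dimensional. By Theorem \ref{loc}, the module $L(\mu)_A/TL(\mu)_A$ has the required character.
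\end{proof}

This applies to the last two sums in \eqref{Sigma}, because $\beta_\omega+\rho_{\fk_\omega}$ and $\kappa_\omega$ are orthogonal to the simple roots of $\fk_\omega$.

\section{Proof of Theorems \ref{det} and \ref{sum}.}\label{main}

Every linear factor of $D^X_\eta$ has the form $\pm(c_P-c_Q)-r$ with $r\in\Z$, and so belongs to one pair $\omega=\{P,Q\}$. By inspection,
\begin{equation}\label{factor}
\text{the generating series of its exponents is $p_{W(\omega)}$ times the same series for $\fk_\omega$.}
\end{equation}

\begin{proposition}\label{key}
Let $V\supset\kk$ be a discrete valuation ring, and let $\mu\in\fh^*\otimes V$ be $X$-generic over the fraction field. If no class contains three cells, then $\val\det F_\eta(\mu)=\val D^X_\eta(\mu)$ for all $\eta$.
\end{proposition}

\begin{proof}
Every class is a cell or a union of two cells. Let $\Omega$ be the set of pairs whose union is a class. The factors of $D^X_\eta(\mu)$ belonging to the other pairs are units.

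The module $L_\fk(\mu_\fk)_V$, with its form, is a tensor product over the classes. A class which is a single cell contributes the module $Vv$. For $\omega\in\Omega$, let $J_\omega$ be the series $J$ for the corresponding factor, and $\chi_\omega$ the series of ranks of its weight spaces. By Theorem \ref{gen}, $\chi_\omega$ is the series $p_X$ for $\fk_\omega$. Corollary \ref{Jloc} and the formula for the determinant of a Kronecker product give
\[J(\mu)=p_{\Phi^+}\sum_{\omega\in\Omega}J_\omega\prod_{\omega'\in\Omega\setminus\{\omega\}}\chi_{\omega'}=\sum_{\omega\in\Omega}p_{W(\omega)}J_\omega.\]
By \eqref{factor} we may therefore assume that $\fg=\fk_\omega$. This case is Proposition \ref{two}.
\end{proof}

\subsection{The determinant.}

\begin{proof}[Proof of Theorem \ref{det}]
(a) Let $q\in R$ be irreducible, $V=R_{(q)}$, and $\mu$ the tautological weight of $\cH_X$. At most one pair of cells lies in a common class, since $q$ cannot divide two non-proportional polynomials $c_P-c_Q-r$. By Proposition \ref{key} and \eqref{minor}, $q$ has the same multiplicity in $\det F^X_\eta$ and in $D^X_\eta$.

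(b) We use the standard degree estimates for Verma modules, \cite[Section 10.1]{M}. Let $e_{-\pi}$ be the PBW monomial with exponents $\pi(\sigma)$ and total degree $|\pi|$. Then $\langle e_{-\pi}v,e_{-\pi}v\rangle$ has as leading term a non-zero multiple of $\prod_\sigma h_\sigma^{\pi(\sigma)}$. For $\pi\ne\pi'$, the degree of $\langle e_{-\pi}v,e_{-\pi'}v\rangle$ is less than $(|\pi|+|\pi'|)/2$.

A positive root $\sigma\notin X$ joins two distinct cells $P,Q$, and on $\cH_X$ the leading term of $h_\sigma$ is $\pm(c_P-c_Q)\neq0$. Hence $\det G^X_\eta$ has the same leading term as the product of its diagonal entries. The exponents of $c_P-c_Q$ in this term have generating series
\[p_X\sum_{\sigma\in\Delta^+(\fk_\omega)\setminus X}\frac{\ee^{-\sigma}}{1\mp\ee^{-\sigma}},\qquad\omega=\{P,Q\},\]
with the upper sign for even $\sigma$. This is $p_{W(\omega)}$ times the same series for $\fk_\omega$. By \eqref{factor}, it remains to compare degrees when $\fg=\fk_\omega$. That is also done in Proposition \ref{two}.
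\end{proof}

\subsection{The sum formula.}

\begin{proof}[Proof of Theorem \ref{sum}]
Let $\val$ be the $T$-adic valuation. For a lattice $\Lambda'$, Jantzen's lemma (\cite[Lemma 5.1]{J}, \cite[Lemma 10.2.1]{M}) says that $\sum_{i>0}\dim(M'_i)^{\lambda-\eta}$ is the valuation of the Gram determinant of $(\Lambda')^{\tl-\eta}$. Each linear factor of $D^X_\eta(\tl)$ is a non-zero polynomial in $T$ of degree at most one, so
\begin{equation}\label{valD}
\sum_\eta\val(D^X_\eta(\tl))\,\ee^{\lambda-\eta}=\Sigma^X(\lambda).
\end{equation}

(a) Among any three cells, two are joined by an even root. So $i\mapsto(\xi,\epsilon_i)$ does not take the same value on three cells. We can therefore choose $\xi'$ orthogonal to $X$ so that no three of the points $((\xi,\epsilon_i),(\xi',\epsilon_i))\in\kk^2$, one for each cell, are collinear. Put
\[R'=\kk[T,T']_{(T,T')},\qquad\mu=\lambda+T\xi+T'\xi'.\]
Then $\mu$ is $X$-generic. If three cells were in one class modulo an irreducible $q\in R'$, then $q$ would divide two independent linear forms in $T,T'$, which is impossible. Thus Proposition \ref{key} applies to every $V=R'_{(q)}$.

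Let $\mathcal L=\bigcap_qL(\mu)_{R'_{(q)}}$. This is a $U(\fg)_{R'}$-module on which the form takes values in $\bigcap_qR'_{(q)}=R'$. Each weight space of $\mathcal L$ is the double dual of the corresponding weight space of $L(\mu)_{R'}$, and has the same localizations at the primes $(q)$; see \cite[VII, \S4.2]{Bo}. A finitely generated reflexive module over a two dimensional regular local ring is free, \cite[1.3.3 and 1.4.1]{BH}. So $\mathcal L^{\mu-\eta}$ is free of rank $\bp_X(\eta)$. By Proposition \ref{key}, its Gram determinant is a unit times $D^X_\eta(\mu)$.

Set $\hL=\mathcal L/T'\mathcal L$. The module $\hL\otimes_AB$ contains the highest weight vector $v$, with $\langle v,v\rangle=1$, and has the character of $L(\tl)_B$. So it is $L(\tl)_B$, with the usual form. Thus $\hL$ is a lattice with Gram determinants $D^X_\eta(\tl)$, up to units. Now (a) follows from \eqref{valD}.

(b) Passing to a submodule of colength $l$ in a free $A$-module raises the valuation of the Gram determinant by $2l$.

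(c) By (b) and \eqref{valD}, $\hL=\Lambda$ if and only if $\val\det F_\eta(\tl)=\val D^X_\eta(\tl)$ for all $\eta$. By \eqref{minor}, this is the stated condition on minors. If no three of the $c_P(\lambda)$ are congruent modulo $\Z$, it holds by Proposition \ref{key} with $V=A$.

Finally let $\mu$ be the tautological weight over $R$, and write PBW monomials with their odd factors on the right. Since $\det G^X_\eta\ne0$, the monomials avoiding $X$ give a basis of $L(\mu)$ over the fraction field. Let $0\neq a\in R$ be a common denominator for the coordinates of the finitely many vectors $e_{-Z}v$, $Z\subseteq\Delta_1^+$. The $R[1/a]$-span of the basis is stable under $\fn_0^-$ and contains these vectors, so it is all of $L(\mu)_{R[1/a]}$. Hence $\det G^X_\eta$ divides every minor of size $\bp_X(\eta)$ in $R[1/a]$. Thus $\det G^X_\eta/D^X_\eta$ is a unit of $R[1/a]$ for all $\eta$, and the condition holds wherever $a(\lambda)\ne0$.
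\end{proof}

\appendix
\section{Low Dimensional Computations.}\label{low}

\subsection{The case of two cells.}

\begin{proposition}\label{two}
Proposition \ref{key} and Theorem \ref{det}{\rm(b)} hold when $\fg=\fk_\omega$.
\end{proposition}

As in \cite{M1}, we compare $L(\mu)_V$ with the span of the PBW monomials avoiding $X$. The relations used in types 4 and 5 also appear in Appendix B of that paper.

\begin{proof}
Put $t=(\mu+\rho,\alpha^\vee)$, $t'=(\mu+\rho,\alpha'^\vee)$ and $b=(\mu+\rho,\beta)$. Write
\[[r]=\val(t-r),\qquad\phi=\sum_{r\ge1}[r]x^r,\qquad\phi'=\sum_{r\ge1}\val(t'-r)z^r.\]
We must show that in types 1--6 the series $J$ equals, respectively,
\begin{equation}\label{goal}
\begin{gathered}
\frac\phi d,\qquad\val(b)\,y,\qquad\frac{\phi(1+y)}d,\qquad\frac{\phi(1+xy)}d+\val(b)\,y,\\
\frac{(\phi+\phi')(1+y)(1+xyz)}d+2[1]xy^2z,\qquad\frac{(\phi+\phi')(1+xy)(1+yz)}d+\val(b)\,y.
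\end{gathered}
\end{equation}
Call $\langle u,u\rangle$ the \emph{norm} of $u$. In type 1, $e_{-\alpha}^iv$ has norm $i!\prod_{r=1}^i(t-r)$, so $dJ=\phi$. In type 2, $e_{-\beta}v$ has norm $\pm b$. This settles the first two types. Note that
\begin{equation}\label{shift}
\text{replacing $t$ by $t+1$ or by $t-1$ replaces $\phi$ by $x\phi+[0]x$ or by $\phi/x-[1]$,}
\end{equation}
and similarly for $\phi'$.

There is an isomorphism $\fgl(1,2)\to\fgl(2,1)$ of the form $e_{ij}\mapsto\pm e_{4-j,4-i}$, and it matches the simple roots. So in types 3--6 we may take the even indices to be $1,2$, and the odd ones to be $3$ or $3,4$. Put $f=e_{21}$ and $g=e_{43}$, ignoring everything that involves the index 4 in types 3 and 4. The vectors
\[e_{32}v,\ e_{31}v,\ e_{42}v,\ e_{41}v\quad\text{have norms}\quad b,\ \ b+t-1,\ \ b-t'+1,\ \ b+t-t'.\]
The non-zero brackets of $e_{12}$ and $e_{34}$ with odd negative root vectors are
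\[[e_{12},e_{31}]=-e_{32},\quad[e_{12},e_{41}]=-e_{42},\quad[e_{34},e_{42}]=e_{32},\quad[e_{34},e_{41}]=e_{31}.\]

Work over the fraction field of $V$. Since $t,t'\notin\Z$, the module $L(\mu)$ is a direct sum of simple Verma modules for $\fg_0$. By Theorem \ref{gen} there is one for each monomial in $d\,p_X$. In each type we list their generators $u\ne v$, with their norms and their \emph{parameters}, that is, the values of $t,t'$ at the weight of $u$. The vectors $f^ig^ju$, including $u=v$, form an orthogonal basis. The relations below express vectors in this basis, and the coefficients are found by applying $e_{12}$ and $e_{34}$.

The module $L(\mu)_V$ is generated over $V[f,g]$ by the $e_{-Z}v$. Let $L_0$ be the $V[f,g]$-submodule generated by those with $Z\cap X=\emptyset$. Let $G$ be the series of valuations of the Gram determinants of $L_0$, and $K$ the series of lengths of $L(\mu)_V/L_0$. Then
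\begin{equation}\label{GK}
J=G-2K.
\end{equation}
A generator $u$ of weight $\mu-\eta$ contributes to $dG$ the term $\ee^{-\eta}(\val\langle u,u\rangle+\phi+\phi')$, with $\phi,\phi'$ shifted to the parameters of $u$ by \eqref{shift}.

\medskip
\noindent\emph{Type 3.} Here $b=0$ and $e_{32}v=0$. The generator $e_{31}v$ has norm $t-1$ and parameter $t-1$. So $K=0$ and
\[dG=\phi+xy\big([1]+\phi/x-[1]\big)=\phi(1+y).\]

\noindent\emph{Type 4.} Here $b=-t$. The generator $u=e_{32}v$ has norm $-t$ and parameter $t+1$, and $te_{31}v=-fu$. So
\[dG=\phi+y\big([0]+x\phi+[0]x\big),\qquad dK=[0]xy.\]

\noindent\emph{Type 5.} Here $b=0$, $t'=t$ and $e_{32}v=0$. The generators are as follows.
\[\begin{array}{c|ccc}
&u_1=e_{31}v&u_2=e_{42}v&u_3=e_{31}e_{42}v\\\hline
\text{norm}&t-1&1-t&-(t-1)^2\\
\text{parameters}&(t-1,t+1)&(t+1,t-1)&(t,t)
\end{array}\]
Therefore
\begin{align*}
dG&=\phi+\phi'+xy\big(\phi/x+z\phi'+[0]z\big)+yz\big(x\phi+[0]x+\phi'/z\big)+xy^2z\big(2[1]+\phi+\phi'\big)\\
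&=(\phi+\phi')(1+y)(1+xyz)+2[0]xyz+2[1]xy^2z.
\end{align*}
By Theorem \ref{gen}, $e_{-Z}v=0$ for $|Z|\geq3$. The remaining vectors $e_{-Z}v$ are given by
\[te_{41}v=gu_1-fu_2,\qquad(t-1)e_{31}e_{41}v=-fu_3,\qquad(t-1)e_{42}e_{41}v=-gu_3.\]
So $L_0$ has colength $[0]$ in the weight of each $f^ig^je_{41}v$, and colength $[1]$ in the weight of each $f^ig^ju_3$ with $(i,j)\ne(0,0)$. That is,
\[dK=[0]xyz+[1]xy^2z(1-d).\]

\noindent\emph{Type 6.} Here $b=t'=-t$. The generators are as follows.
\[\begin{array}{c|ccc}
&u_1=e_{32}v&u_2=e_{41}v-t^{-2}fgu_1&u_3=e_{41}e_{32}v\\\hline
\text{norm}&-t&(t^2-1)/t&-t^2\\
\text{parameters}&(t+1,t'+1)&(t-1,t'-1)&(t,t')
\end{array}\]
Replacing $e_{41}v$ by $u_2$ is a unitriangular change of basis, so it does not affect $G$. Therefore
\begin{align*}
dG&=\phi+\phi'+y\big(x\phi+z\phi'+[0](1+x+z)\big)+xyz\big(\phi/x+\phi'/z-[0]\big)+xy^2z\big(2[0]+\phi+\phi'\big)\\
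&=(\phi+\phi')(1+xy)(1+yz)+[0]\big(y(2-d)+2xy^2z\big).
\end{align*}
By Theorem \ref{gen}, $e_{31}u_1=e_{42}u_1=0$, and $e_{-Z}v=0$ for $|Z|\geq3$. The remaining vectors are given by
\[te_{31}v=-fu_1,\quad te_{42}v=-gu_1,\quad te_{31}e_{42}v=u_3,\quad te_{41}e_{31}v=-fu_3,\quad te_{41}e_{42}v=-gu_3.\]
The last three follow from the first two on multiplying by $e_{31}$ or $e_{41}$. So $L_0$ has colength $[0]$ in the weight of each $f^ig^ju_1$ with $(i,j)\ne(0,0)$, and in the weight of each $f^ig^ju_3$. That is,
\[dK=[0]\big(y(1-d)+xy^2z\big).\]

In each type, \eqref{GK} now gives \eqref{goal}. To obtain Theorem \ref{det}(b), apply \eqref{GK} to every $V=R_{(q)}$. It shows that the degrees of $\det G^X_\eta/D^X_\eta$ have generating series $2K$, with $[0]$ and $[1]$ replaced by 1. We have $K=0$ in types 1--3, and in types 4--6 the substitution gives the three series in the theorem.
\end{proof}

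\subsection{Three examples for $\fgl(2,2)$.}

Let $\fg=\fgl(2,2)$, with simple roots $\alpha,\beta,\alpha'$.

\begin{example}\label{ex1}
Let $X=\{\alpha+\beta,\beta+\alpha'\}$ and $\eta=\beta$. The matrix $S_\beta$ has the single entry $(\lambda+\rho,\beta)$, which is not constant on $\cH_X$. But all exponents in the product $D_1D_2D_3D_4$ of \cite{M1} are zero for this $\eta$.
\end{example}

\begin{example}\label{ex2}
Let $X=\{\beta,\alpha+\beta+\alpha'\}$ and $\lambda=0$. The weight space $\Lambda^{\tl-\kappa}$ is spanned by $e_{31}e_{42}v$, whose norm $-(t-1)^2$ has valuation 2. The sum formula printed in \cite{M1} gives 1 as the coefficient of $\ee^{-\kappa}$.
\end{example}

\begin{example}\label{ex3}
Let $X=\{\alpha+\beta+\alpha'\}$ and $\lambda=0$. There are no pairs of type 5 or 6, so $\Sigma^X(0)$ is also the right side of the sum formula in \cite{M1}. We have
\begin{align*}
d\,\Sigma^X(0)&=(1+y)(1+xyz)\big(x(1+xy)+z(1+yz)\big)+y(1+xy)(1+yz),\\
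d\,\ch M^X(0)&=(1+y)(1+xy)(1+yz).
\end{align*}
The coefficient of $xy^2z$ is 2 in $\Sigma^X(0)$ and 3 in $\ch M^X(0)$. Since $M^X(0)/M^X_1(0)=L(0)$ is the trivial module, this whole three dimensional weight space lies in $M^X_1(0)$. Hence $\sum_{i>0}\ch M^X_i(0)\ne\Sigma^X(0)$, and $\hL\ne\Lambda$, for every choice of $\xi$.
\end{example}

\end{document}
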